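# A short proof of the characterization of unique bichromatic matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asinowski, Miltzow and Rote characterized the sets of $n$ blue and $n$ red points in the plane that have exactly one non-crossing blue–red perfect matching. We give a short, self-contained proof of their five-way equivalence, together with their companion theorems on circular matchings. Uniqueness follows by looking at the topmost edge of a second matching on each supporting line of the first. Non-uniqueness follows by charging a toll for crossing a line, or by joining each segment to its successor.

## 1. The theorems

Let $F$ consist of $n$ blue and $n$ red points in the plane, no three collinear. The case $n=1$ is trivial, so assume $n\ge2$. A *pairing* is a set of $n$ blue–red segments that uses each point of $F$ once. It is a *matching* if its segments are pairwise disjoint. Fix a matching $M$.

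A segment $A\in M$ has a blue end $b_A$, a red end $r_A$, and direction vector $v_A=r_A-b_A$. Its supporting line $g_A$ is directed by $v_A$. Removing the interior of $A$ from $g_A$ leaves the *blue ray* and the *red ray* of $A$. The following notions are those of [2].

* $A\lhd B$ means that $B$ lies strictly to the right of $g_A$ and $A$ lies strictly to the left of $g_B$. This relation is asymmetric. It is *total* if any two distinct segments of $M$ are comparable.
* A *chromatic cut* is a line that crosses two segments of $M$ and has their red ends on different sides.
* A matching without a chromatic cut is *linear* if the vertices of the convex hull of $F$ form exactly two color intervals. It is *circular* if they all have the same color.
* $M$ is *quasi-parallel* if some height function $\langle u,\cdot\rangle$ has two properties. First, $\langle u,v_A\rangle>0$ for all $A$. Second, whenever two lines $g_A,g_B$ meet, they do so strictly above or strictly below all of $A\cup B$. (The vector $u$ is the direction of the reference line of [2].)

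There are three *forbidden patterns*, given in [2] by a figure:

* **(a)** two segments such that a ray of one crosses the other;
* **(b)** two segments that are antiparallel, or whose rays of different colors meet;
* **(c)** a *3-star*: three segments whose rays of one color meet pairwise, and whose direction vectors surround the origin.

Here vectors *surround the origin* if it is an interior point of their convex hull. Thus the three rays of a 3-star form a pinwheel around a triangle, which may degenerate to a point.

**Theorem A** ([2, Theorem 2]). *The following are equivalent.*

1. *$M$ is the only matching of $F$.*
2. *$M$ is linear.*
3. *$\lhd$ is a linear order on $M$.*
4. *$M$ contains none of the patterns (a), (b), (c).*
5. *$M$ is quasi-parallel.*

Condition 3 passes to submatchings, so all five conditions do.

**Theorem B** ([2, Theorems 1 and 3]). *A matching without a chromatic cut is linear or circular. Moreover, the following are equivalent.*

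1. *$M$ is circular.*
2. *$\lhd$ is total but is not a linear order.*
3. *$M$ contains (c), but neither (a) nor (b).*

*In this case $\lhd$ induces a cyclic order on $M$, and there are matchings $M',M''$ such that $M,M',M''$ are pairwise edge-disjoint. No edge of $M'$ or $M''$ crosses an edge of $M$.*

### Previous proofs and what is new

The only complete proof I know is that of Asinowski, Miltzow and Rote [2]. The numbering and the description here follow their arXiv text of February 2013. Their proof builds on Rote's work on quasi-parallel segments [7]. Aloupis, Barba, Langerman and Souvaine [1] had shown, by a longer argument, that a chromatic cut yields a second matching, and even one that does not cross $M$.

The statements above are not new. The contribution is a simpler argument for each of the four substantial steps.

| Step | Proof in [2] | Proof here |
|---|---|---|
| Linear order implies uniqueness | Pass to quasi-parallelism, show that every alternating cycle crosses itself, and cut one at its first self-crossing | Two consecutive topmost edges cross (Proposition 1) |
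| A chromatic cut gives another matching | Find a color-balanced line crossing $M$ by two rotation arguments, then match each side | One minimization (Proposition 2) |
| Existence of the direction $u$ | A case analysis of triples, left to the reader, and Helly's theorem | An explicit vector (Lemma 5) |
| A circular matching gives two more | Partition the plane along a 3-star, show one region empty, and join alternating paths in the other three | Join each segment to its successor (Proposition 6) |

Two further routes to uniqueness appear in [2]. One uses a "Fishnet Lemma", proved with the Jordan–Schoenflies theorem. The other combines a lemma of [7] with the connectivity theorem of [1]. The proof below quotes no result about matchings, and its only topological tool is the intermediate value theorem.

From [2] I keep the division into three kinds of matchings, the elementary facts in Lemmas 3 and 4 (reproved here), and the easy implication from condition 5 to condition 2. Proposition 2 combines the folklore shortest-matching argument with the fact that uncrossing never increases the number of crossings with a line, as used by van Leeuwen and Schoone [6] and by Bonnet and Miltzow [3]. Proposition 1 is in the spirit of the result of Guibas and Yao [5] that, among disjoint segments, one is entirely visible from above. The cyclic order in Theorem B is the usual one on a locally transitive tournament; see [4].

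## 2. The two main arguments

We use the affine function
$$f_A(x)=\det(x-b_A,\;v_A),$$
which is positive to the right of $g_A$ and negative to its left.

**Proposition 1.** *If $\lhd$ is a linear order on $M$, then $M$ is the only matching of $F$.*

*Proof.* Suppose that $N\neq M$ is another matching. Deleting the common edges and their ends, we may assume $M\cap N=\emptyset$. Write $M$ as $A_1\lhd\dots\lhd A_n$, and index $b,r,v,g,f$ accordingly.

The segment $A_i$ lies left of, on, or right of $g_t$ according as $i<t$, $i=t$ or $i>t$. Every edge $b_ir_j$ of $N$ has $i\ne j$. So it meets $g_t$ exactly when $t$ lies between $i$ and $j$ inclusive, and then in a single point.

Let $e_t$ be the edge of $N$ that meets $g_t$ highest, where "up" on $g_t$ is the direction $v_t$. It is not the edge at $b_t$, because the edge at $r_t$ is higher. Hence $e_t=b_ir_j$ is either
$$\textit{forward: }\ i<t\le j,\qquad\text{or}\qquad\textit{backward: }\ j\le t<i .$$
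The edge $e_1$ is backward and $e_n$ is forward. So for some $t$, the edge $e_t$ is backward and $e_{t+1}$ is forward. These two edges are distinct, and each joins a segment of index at most $t$ to one of index at least $t+1$. Thus both meet $g_t$ and $g_{t+1}$, with $e_t$ higher on $g_t$ and $e_{t+1}$ higher on $g_{t+1}$.

This forces them to cross, as we see by moving one line to the other. For $0\le s\le1$, put
$$h_s=(1-s)f_t+sf_{t+1},\qquad w_s=(1-s)v_t+sv_{t+1}.$$
Let $pq$ be either edge, with $p$ its end of smaller index. We have $h_s(p)\le0\le h_s(q)$ and $h_s(p)<h_s(q)$ for $s=0,1$, and hence for all $s$. Therefore $\{h_s=0\}$ is a line, with direction $w_s\ne0$, that meets $pq$ in one point depending continuously on $s$.

Call these points $x_s\in e_t$ and $y_s\in e_{t+1}$. The number $\langle x_s-y_s,w_s\rangle$ is positive at $s=0$ and negative at $s=1$, so it vanishes for some $s$. Since $x_s-y_s$ is a multiple of $w_s$, this gives $x_s=y_s$. But the edges of $N$ are disjoint, a contradiction. ∎

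**Proposition 2.** *If $M$ has a chromatic cut $\ell$, then $F$ has another matching.*

*Proof.* Charge a toll $T=\operatorname{diam}F$ for crossing $\ell$. That is, let $\chi$ be the indicator function of one open side of $\ell$, and give a segment $xy$ the cost
$$d(x,y)=|x-y|+T\,|\chi(x)-\chi(y)|.$$
This cost satisfies the triangle inequality, strictly for non-collinear points. It is additive along a segment, since $\chi$ is monotone along every line. So if two edges $br$ and $b'r'$ of a pairing cross at $x$, then
$$d(b,r')+d(b',r)<d(b,x)+d(x,r')+d(b',x)+d(x,r)=d(b,r)+d(b',r').$$
Hence a cheapest pairing is a matching.

But $M$ is not cheapest. Let $A,B\in M$ cross $\ell$ with their red ends on different sides. Each costs more than $T$. The edges $b_Ar_B$ and $b_Br_A$, which can replace them, pay no toll and cost at most $T$ each. ∎

## 3. Matchings without a chromatic cut

**Lemma 3.** *For distinct $A,B\in M$, the following are equivalent.*

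* (i) *$A$ and $B$ are comparable under $\lhd$.*
* (ii) *The segments $b_Ar_B$ and $b_Br_A$ cross.*
* (iii) *$\{A,B\}$ has no chromatic cut.*
* (iv) *$\{A,B\}$ is neither pattern (a) nor pattern (b). That is, $A$ and $B$ have the same direction, or their blue rays meet, or their red rays meet.*

*If $A\lhd B$, then the blue rays meet when $\det(v_B,v_A)>0$, and the red rays meet when $\det(v_B,v_A)<0$.*

*Proof.* The relation $A\lhd B$ says that the quadrilateral $b_Ar_Ar_Bb_B$ turns right at all four vertices. The relation $B\lhd A$ says that it turns left at all four. So (i) says that it is convex, or equivalently that its diagonals cross. This is (ii).

A chromatic cut of $\{A,B\}$ is exactly a line that strictly separates these two diagonals. So (ii) is equivalent to (iii).

If $g_A$ and $g_B$ are parallel, then (i) and (iv) both say that the directions agree. Otherwise the lines meet at a point $z$, which is not in $F$ by general position. Write the points of $A$ as $z+\alpha v_A$ and those of $B$ as $z+\beta v_B$. With $D=\det(v_B,v_A)$,
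$$f_A(z+\beta v_B)=\beta D,\qquad f_B(z+\alpha v_A)=-\alpha D.$$
Thus $A\lhd B$ if and only if all the $\alpha$ and $\beta$ have the sign of $D$, and $B\lhd A$ if and only if they all have the opposite sign. They are all positive exactly when $z$ is on both blue rays, and all negative exactly when $z$ is on both red rays. ∎

In particular, $\lhd$ is total if and only if $M$ has no chromatic cut, if and only if $M$ avoids (a) and (b).

Call $A$ *first* if $A\lhd X$ for all $X\neq A$, and *last* if $X\lhd A$ for all $X\ne A$.

**Lemma 4.** *If $\lhd$ is total on $M$, then exactly one of the following holds.*

* **(L)** *$\lhd$ is a linear order, and the hull vertices form two color intervals, each of size at least two.*
* **(C)** *No segment is first or last, and all hull vertices have the same color.*

*Proof.* A hull edge is not crossed by any segment between points of $F$. So by Lemma 3(ii), every bichromatic hull edge belongs to $M$. A segment $A\in M$ is a hull edge exactly when all other segments lie on one side of $g_A$. By totality, this means that $A$ is first or last.

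There is at most one first segment and at most one last segment, and no segment is both. The number of color changes around the hull is even. Hence *a first segment exists if and only if a last one does*. If neither exists, (C) holds.

If both exist, they are the only bichromatic hull edges and are disjoint, which gives the two intervals in (L). Let $S$ be first. If there were a cycle $A\lhd B\lhd C\lhd A$, the matching $\{S,A,B,C\}$ would have a first segment but no last one. This contradicts the italicized statement, applied to that matching. So $\lhd$ is transitive, and (L) holds. ∎

Thus (L) holds exactly for the linear matchings, and (C) exactly for the circular ones.

**Lemma 5.** *In case (L), some vector $u$ satisfies $\langle u,v_A\rangle>0$ for all $A\in M$. In case (C), the vectors $v_A$ surround the origin.*

*Proof.* In case (L), take $p$ on the first segment and $q$ on the last. For every $A$ we have $f_A(p)\le0\le f_A(q)$, with at most one equality. Hence
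$$\det(q-p,v_A)=f_A(q)-f_A(p)>0.$$
Let $u$ be $q-p$ turned counterclockwise through a right angle.

In case (C), take any $u\neq0$. If the hull vertices are red, choose one, $r_A$, that maximizes $\langle u,\cdot\rangle$. If they are blue, choose one, $b_A$, that minimizes it. The other end of $A$ is interior to the hull, so $\langle u,v_A\rangle>0$. Thus no closed half-plane bounded by a line through the origin contains all the $v_A$. ∎

Suppose that $\lhd$ is total, and put
$$R(A)=\{X:A\lhd X\},\qquad L(A)=\{X:X\lhd A\}.$$
The segment $A$ is first in $\{A\}\cup R(A)$ and last in $\{A\}\cup L(A)$. So by Lemma 4, *both $R(A)$ and $L(A)$ are linearly ordered by $\lhd$*. In case (C) the set $R(A)$ is nonempty, and we call its least element the *successor* $A^+$ of $A$.

**Proposition 6.** *In case (C), the sets*
$$M'=\{b_A\,r_{A^+}:A\in M\},\qquad M''=\{r_A\,b_{A^+}:A\in M\}$$
*are matchings. Neither crosses $M$, and $M,M',M''$ are pairwise edge-disjoint.*

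*Proof.* Fix one of the two sets, and let $e_A$ be the relative interior of its edge from $A$ to $A^+$. Then $e_A$ lies strictly to the right of $g_A$.

Take two segments of $M$, named so that $A\lhd B$. By minimality, $A^+=B$ or $A^+\lhd B$. So $A^+$ lies on or to the left of $g_B$, and $e_A$ lies strictly to its left. Both $B^+$ and $e_B$ lie strictly to its right. Hence $A^+\ne B^+$ and $e_A\cap e_B=\emptyset$. Therefore $A\mapsto A^+$ is a permutation, and the set is a matching.

Next, $e_A$ misses every $B\in M$. If $A\lhd B$, it misses the whole line $g_B$. Otherwise $B$ lies on or to the left of $g_A$, while $e_A$ lies strictly to its right.

Finally, $A^+\neq A$, and $(A^+)^+\ne A$ because $\lhd$ is asymmetric. So no two of $M,M',M''$ share an edge. ∎

## 4. Proofs of the theorems

**Proof of Theorem A.**

*$2\Leftrightarrow3$.* By Lemmas 3 and 4, each condition says that $\lhd$ is total and (L) holds.

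*$3\Rightarrow1$.* This is Proposition 1.

*$1\Rightarrow3$.* By Proposition 2 and Lemma 3, $\lhd$ is total. Proposition 6 excludes (C), so (L) holds.

*$3\Rightarrow5$.* Take $u$ from Lemma 5. By Lemma 3, a common point of $g_A$ and $g_B$ lies on both blue rays or on both red rays. It is not in $F$, so it is strictly below or strictly above $A\cup B$.

*$5\Rightarrow2$.* Segments on parallel lines have the same direction. Any other two supporting lines meet below both segments or above both, and hence on rays of the same color. So $\lhd$ is total by Lemma 3. A highest hull vertex is red and a lowest one is blue, so (L) holds.

*$3\Leftrightarrow4$.* Avoiding (a) and (b) means that $\lhd$ is total. A total asymmetric relation is a linear order exactly when it has no 3-cycle. It remains to show that three pairwise comparable segments form a cycle if and only if they form a 3-star. We apply Lemmas 4 and 5 to these three segments alone.

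If they do not form a cycle, (L) holds. Their direction vectors then do not surround the origin, so they are not a 3-star.

If $A\lhd B\lhd C\lhd A$, then (C) holds, so $v_A,v_B,v_C$ surround the origin. Hence $\det(v_B,v_A)$, $\det(v_C,v_B)$ and $\det(v_A,v_C)$ are nonzero and have the same sign. By the last statement of Lemma 3, the rays of one color meet pairwise. So the segments form a 3-star. ∎

**Proof of Theorem B.** Lemmas 3 and 4 give the first assertion and $1\Leftrightarrow2$. Lemma 3 and the identification of 3-cycles with 3-stars give $2\Leftrightarrow3$. Proposition 6 provides $M'$ and $M''$.

For distinct $X,Y,Z\in M$, let $[X,Y,Z]$ mean that at least two of
$$X\lhd Y,\qquad Y\lhd Z,\qquad Z\lhd X$$
hold. This relation is invariant under cyclic shifts. It is therefore a cyclic order provided that, for each $X$, the relation $[X,\cdot,\cdot]$ linearly orders $M\setminus\{X\}$.

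If $Y,Z$ both lie in $R(X)$, or both lie in $L(X)$, then $[X,Y,Z]$ is equivalent to $Y\lhd Z$. If $Y\in R(X)$ and $Z\in L(X)$, then $[X,Y,Z]$ holds and $[X,Z,Y]$ fails. So $[X,\cdot,\cdot]$ is the linear order on $R(X)$ followed by the linear order on $L(X)$. This also identifies it with the canonical circular order of [2]. ∎
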